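\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Single-Error-Correcting Quantum Codes of Arbitrary Length and
Asymptotic Tightness of the Quantum Hamming Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic value of $K_q(n)$, the largest dimension of a
quantum code that corrects one error on $n$ systems of dimension $q$, for every
prime power $q$. As $n\to\infty$ through all integers, the ratio of $K_q(n)$ to
the quantum Hamming bound $q^n/(1+(q^2-1)n)$ is
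$1-O(\exp(-c(\log n)^{1/3}))$. Consequently, no stabilizer code is optimal
outside a set of lengths of density zero. For an arbitrary integer $q\ge2$ we
prove that the ratio is at least $1/64-o(1)$. If $q$ has $w$ distinct prime
factors, this exceeds the dimension of every stabilizer code by a factor of
order at least $n^{w-1}$.
\end{abstract}

\section{Introduction}
A quantum code of length $n$ and local dimension $q$ is a subspace of
$(\C^q)^{\otimes n}$. It corrects an arbitrary error on one unknown site exactly
when its distance is at least three \cite{KL}. Let $K_q(n)$ be the largest
dimension of such a code. Whenever $K_q(n)>1$, it obeys the quantum Hamming bound
\begin{equation}\label{eq:H}
K_q(n)\le H_q(n)\triangleq\frac{q^n}{1+(q^2-1)n}.
\end{equation}
Two basic questions concern the sharpness of \eqref{eq:H}. Does
$K_q(n)/H_q(n)$ tend to $1$, say for qubits? And if no field of order $q$
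exists, does $H_q(n)$ even give the right order of magnitude?

The best understood codes are the stabilizer codes. For prime powers $q$ they
meet or approach \eqref{eq:H} at certain lengths \cite{Got,CRSS,BE}, and for
qubits they have been studied at every length \cite{YBDCO}. Their dimension,
however, is a power of the prime $\ell$ dividing $q$, so they repeatedly miss
\eqref{eq:H} by a factor close to $\ell$. If $q$ has several prime factors, a
stabilizer code is a tensor product in which each factor locates the error
separately, and the loss is a power of $n$.

Nonadditive codes can do better. The first example of distance three was the
$((9,12,3))$ code of \cite{YCLO}, and \cite{YCO} gave two infinite families of
qubit codes that are $3/2$ times as large as the best stabilizer codes. The work
closest to ours is \cite{GSSSZ}. It concatenates a perfect quantum code with a
classical Hamming code over a field slightly larger than the syndrome space, and
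obtains families that approach \eqref{eq:H} for prime powers $q$. The lengths are
multiples of the inner length, which has to grow. The same change of alphabet
underlies the theorem of Kabatianskii and Panchenko \cite{KP} that the classical
Hamming bound for one error is asymptotically tight over prime-power alphabets.

A classical code can be shortened without lowering its density, so it suffices to
construct good codes at sufficiently many lengths. This step is not automatic
for quantum codes. Deleting a site destroys the commutativity of the checks, and
appending one idle site already loses a factor of about $q$ against
\eqref{eq:H}. To our knowledge, neither question above has been answered.

This paper makes two contributions. First, for every prime power $q$ we prove
that $K_q(n)/H_q(n)\to1$ through all lengths, with an error smaller than any
negative power of $\log n$ (Theorem~\ref{thm:main}). Second, for every integer
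$q\ge 2$ we prove that $K_q(n)\ge(1/64-o(1))H_q(n)$
(Theorem~\ref{thm:any}). This settles the order of magnitude in every local
dimension. We do not determine the leading constant when $q$ is not a prime
power.

Notations: $Q\triangleq q^2$ and $\Z_T\triangleq\Z/T\Z$. For an element $e$ of an
abelian group, $e^{(i)}$ is the word with $e$ in position $i$ and $0$ elsewhere.
The weight of a word is its number of nonzero positions. The ball around $x$
consists of $x$ and all words $x+e^{(i)}$. The integer $q$ is fixed, and implied
constants may depend on it.

\section{Preliminaries}\label{sec:pre}
Section~\ref{sec:weyl} fixes the terminology and quotes the two external results
that we use besides the prime number theorem. Section~\ref{sec:color} turns the
construction of quantum codes into a coloring problem.

\subsection{Quantum Codes and Weyl Operators}\label{sec:weyl}
A code with orthogonal projector $P$ has distance at least three if $PMP$ is a
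scalar multiple of $P$ for every operator $M$ acting on at most two sites.

\begin{proposition}[\cite{YLO}; see also \cite{GZ}]\label{prop:upper}
For every integer $q\ge2$, every code in $(\C^q)^{\otimes n}$ of distance at least
three and dimension $K>1$, pure or impure, satisfies $K\le H_q(n)$.
\end{proposition}

\begin{proposition}[\cite{BHP}]\label{prop:primes}
For all large $x$, the interval $[x-x^{0.525},x]$ contains a prime. Hence the
least prime not below $x$ is $x(1+O(x^{-0.475}))$.
\end{proposition}

Let $R$ be an abelian group of order $q$ with a symmetric nondegenerate
bicharacter $[\cdot,\cdot]$, and let $E\triangleq R\times R$. Index the standard
basis of $\C^q$ by $R$. The Weyl operator of $e=(u,v)\in E$ is defined by
$W_e|z\rangle=[v,z]\,|z+u\rangle$. For $f=(u',v')$ we have
\begin{equation}\label{eq:comm}
W_fW_e=\ip fe\,W_eW_f,\qquad \ip fe\triangleq[v',u]\,\overline{[v,u']}.
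\end{equation}
For $x,y\in E^n$, put $W_x\triangleq\bigotimes_iW_{x_i}$ and
$\ip xy\triangleq\prod_i\ip{x_i}{y_i}$. The $W_x$ form a basis of all operators on
$(\C^q)^{\otimes n}$. Therefore a code has distance at least three if $PW_yP=0$
for every $y$ of weight one or two. Such a code is called \emph{pure}.

For a subgroup $S\le E^n$, let
$S^\perp\triangleq\{y:\ip fy=1\text{ for all }f\in S\}$, so that
$|S||S^\perp|=Q^n$. We call $S$ \emph{self-orthogonal} if $S\subseteq S^\perp$. In
that case the operators $W_f$, $f\in S$, commute, and their joint eigenspaces are
called \emph{stabilizer codes}.

\subsection{Codes from Admissible Colorings}\label{sec:color}
\begin{definition}
A map defined on $E^n$ is \emph{admissible} if it is constant on the cosets of
$S^\perp$ for some self-orthogonal subgroup $S$. An \emph{$(n,D)$-coloring} is an
admissible map on $E^n$ that takes at most $D$ values and is injective on every
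ball.
\end{definition}

The next statement is a form of the union construction of quantum codes
\cite{GB,CSSZ}.

\begin{proposition}\label{prop:code}
If an $(n,D)$-coloring exists, then there is a pure code of length $n$, distance
at least three and dimension at least $q^n/D$.
\end{proposition}
\begin{proof}
Let $\Phi$ be the coloring, $S$ its subgroup, and $V\ne0$ a joint eigenspace of
the $W_f$, $f\in S$. By \eqref{eq:comm}, $V_x\triangleq W_xV$ is the joint
eigenspace on which the eigenvalue of $W_f$ is multiplied by $\ip fx$. Thus
$V_x=V_{x'}$ if $x-x'\in S^\perp$, and $V_x\perp V_{x'}$ otherwise. Also
$W_yV_x=V_{x+y}$. The sum of all $V_x$ is invariant under every operator, so it is
the whole space.

For a color $c$, let $\mathcal Q_c$ be the sum of the $V_x$ with $\Phi(x)=c$. By
admissibility these spaces are mutually orthogonal, and one of them has dimension
at least $q^n/D$. If $y$ has weight one or two, then $x$ and $x+y$ are distinct
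words of a common ball, so their colors differ. Hence
$W_y\mathcal Q_c\perp\mathcal Q_c$.
\end{proof}

The same decomposition shows that a stabilizer code has dimension $q^n/|S|$. Our
recursion will start from the following colorings, which come from the graph
state of a cycle \cite{SW}.

\begin{lemma}\label{lem:seed}
A $(b,q^b)$-coloring exists for every $b\ge5$.
\end{lemma}
\begin{proof}
Index the positions by $\Z_b$, and let $S$ consist of the words
$((u_i,v_i))_i$ with $v_i=u_{i-1}+u_{i+1}$ for all $i$. The symmetry of this rule
and of $[\cdot,\cdot]$ makes $S$ self-orthogonal. Since $|S|=q^b$, we have
$S=S^\perp$.

If $u$ has one nonzero entry, the corresponding word has weight three. Suppose
that $u$ has two nonzero entries, at $i$ and $j$. On a cycle of length at least
five, some vertex $k\notin\{i,j\}$ is adjacent to exactly one of them, and then
$v_k\ne0$. Hence every nonzero word of $S$ has weight at least three, and the
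quotient map $E^b\to E^b/S$ is injective on balls.
\end{proof}

\section{Construction of Codes of Arbitrary Length}\label{sec:length}
This section proves the following theorem.

\begin{theorem}\label{thm:main}
For every prime power $q$ there is $c>0$ such that, for all sufficiently large
$n$,
\begin{equation}\label{eq:main}
\Bigl(1-\exp\bigl(-c(\log n)^{1/3}\bigr)\Bigr)H_q(n)\le K_q(n)\le H_q(n).
\end{equation}
The lower bound is achieved by pure codes.
\end{theorem}

Section~\ref{sec:rules} introduces maps that find the position of an error whose
value is known, and shows how to multiply and add their lengths. It is valid for
every $q$. Section~\ref{sec:dense} constructs nearly optimal maps of this kind in
every large size. Section~\ref{sec:tight} makes them admissible and finishes the
proof.

\subsection{Multiplying and Adding Lengths}\label{sec:rules}
\begin{definition}
An \emph{$(m,T)$-locator} is a map $\varphi$ on $E^m$ with at most $T$ values
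such that
\[
i\longmapsto\varphi(x+e^{(i)})
\]
is injective for every $x\in E^m$ and every $e\in E\setminus\{0\}$. We call it an
\emph{admissible locator} if the map $x\mapsto(\sum_ix_i,\varphi(x))$ is
admissible. The case $m=0$ is allowed.
\end{definition}

Necessarily $m\le T$. Setting some positions to zero gives an $(m',T)$-locator for
every $m'\le m$, although this need not preserve admissibility.

\begin{proposition}\label{prop:rules}
\leavevmode
\begin{enumerate}
\item An $(m,T)$-locator and an $(m',T')$-locator yield an $(mm',TT')$-locator.
\item An admissible $(m,T)$-locator and an $(n,T)$-coloring yield an
$(m+n,QT)$-coloring.
\end{enumerate}
\end{proposition}
\begin{proof}
1) Arrange a word as an $m\times m'$ array. Apply the first locator to its row
sums and the second to its column sums, and output the pair. Adding $e$ at
$(i,j)$ adds $e^{(i)}$ to the row sums and $e^{(j)}$ to the column sums. The pair
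therefore determines $i$ and $j$.

2) Call the two maps $\varphi$ and $\Psi$, regard their values as elements of
$\Z_T$, and define
\[
\Phi(x,y)\triangleq\Bigl(\sum_ix_i,\ \varphi(x)+\Psi(y)\Bigr)\in E\times\Z_T .
\]
The direct product of the two self-orthogonal subgroups shows that $\Phi$ is
admissible. Consider the ball around $(x,y)$. Adding $e\ne0$ at position $i$ of
$x$ shifts the first component by $e$, and for this $e$ the second component
determines $i$. The remaining words of the ball are $(x,y')$ with $y'$ in the ball
around $y$. They leave the first component unchanged and are separated by $\Psi$.
\end{proof}

\begin{remark}
The first rule follows the product constructions of classical perfect codes
\cite{Phelps}. The second is a nonlinear version of Gottesman's pasting
\cite{Paste}.
\end{remark}

Repeated use of the second rule produces every length up to an explicit limit.

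\begin{proposition}\label{prop:assemble}
For each integer $g\ge1$ there is a constant $C=C(q,g)$ with the following
property. Let $D\ge C$ be an integer and let $0<\kappa\le1$. Suppose that an
admissible $(m,T)$-locator exists whenever
\[
\sqrt D\le T\le D,\qquad 0\le m\le\kappa T,\qquad g\mid m .
\]
Then an $(n,D)$-coloring exists for every $n$ satisfying
\begin{equation}\label{eq:range}
5\le n\le\frac{\kappa D}{Q-1}-C\sqrt D .
\end{equation}
\end{proposition}
\begin{proof}
Put $T_j\triangleq\lfloor D/Q^j\rfloor$, and let $s$ be the largest index with
$T_s\ge\sqrt D$. Then $s=O(\log D)$ and $D/Q^s=O(\sqrt D)$, so
\[
\sum_{j=1}^sg\Bigl\lfloor\frac{\kappa T_j}{g}\Bigr\rfloor
\ge\frac{\kappa D(1-Q^{-s})}{Q-1}-(g+1)s
\ge\frac{\kappa D}{Q-1}-C\sqrt D
\]
if $C$ is large enough. Let $b$ be the least integer with $b\ge5$ and
$b\equiv n\pmod g$. Then $b\le n$, and we can write $n-b=m_1+\dots+m_s$ with
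$g\mid m_j$ and $0\le m_j\le\kappa T_j$.

For $C$ large we have $q^b\le q^{g+4}\le T_s$, so Lemma~\ref{lem:seed} gives a
$(b,T_s)$-coloring. Apply the second rule of Proposition~\ref{prop:rules} with an
admissible $(m_j,T_j)$-locator, successively for $j=s,s-1,\dots,1$. After step $j$
there are at most $QT_j\le T_{j-1}$ colors, so the next step is possible. The
result has length $n$ and at most $T_0=D$ colors.
\end{proof}

\subsection{Nearly Optimal Locators of Arbitrary Size}\label{sec:dense}
For the rest of Section~\ref{sec:length}, let $q=\ell^a$ with $\ell$ prime. Take
$R=\F_\ell^a$ and $[v,u]=\zeta^{v\cdot u}$, where $\zeta$ is a primitive $\ell$-th
root of unity. Fix any additive identification of $E$ with $\F_Q$.

For $j\ge0$, index $Q^j$ positions by the vectors $v\in\F_Q^j$. The linear map
\begin{equation}\label{eq:linear}
x\longmapsto\sum_vx_vv
\end{equation}
is a $(Q^j,Q^j)$-locator, because an error $e$ at $v$ changes it by $ev$. The next
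proposition fills the gaps between these sizes.

\begin{proposition}\label{prop:dense}
There is $c_0>0$ such that, for every sufficiently large integer $T$, an
$(m,T)$-locator exists with
\[
m\ge\Bigl(1-\exp\bigl(-c_0(\log T)^{1/3}\bigr)\Bigr)T .
\]
\end{proposition}

Its proof needs a lemma that combines the change of alphabet of \cite{KP,GSSSZ}
with a standard partial spread.

\begin{lemma}\label{lem:change}
Let $p$ be a prime, and let $r,\rho,k$ be positive integers with $Q^r\le p^\rho$
and $k\ge2\rho$. Then a $\bigl((Q^r-1)p^{k-\rho},\,p^k\bigr)$-locator exists.
\end{lemma}
\begin{proof}
Let $L=\F_{p^{k-\rho}}$. Since $k-\rho\ge\rho$, this field has an $\F_p$-subspace
$U$ of dimension $\rho$. Choose any injection $\iota:\F_Q^r\to U$. Index the
positions by the pairs $(\alpha,v)\in L\times(\F_Q^r\setminus\{0\})$, and put
\[
s_\alpha\triangleq\sum_vx_{\alpha,v}\,v,\qquad
\varphi(x)\triangleq\Bigl(\sum_\alpha\iota(s_\alpha),\
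\sum_\alpha\alpha\,\iota(s_\alpha)\Bigr)\in U\times L .
\]
Fix $x$ and $e\ne0$. Adding $e$ at $(\alpha,v)$ changes $\varphi$ by
$(\delta,\alpha\delta)$, where
\[
\delta=\iota(s_\alpha+ev)-\iota(s_\alpha)\ne0 .
\]
The ratio of the two components determines $\alpha$, and hence $s_\alpha$. Then
$\delta$ determines $\iota(s_\alpha+ev)$, and hence $v$.
\end{proof}

For example, for qubits take $r=8$, $\rho=3$, $p=41$ and $k=7$. This gives a
locator with $T=41^7\approx1.42\cdot2^{37}$ and $m/T=65535/68921>0.95$, although
$T$ is far from every power of $2$. In general, taking $p$ just above
$Q^{r/\rho}$ gives sizes whose logarithms to the base $Q$ are close to fractions
with denominator $\rho$. We now multiply such sizes for many different $\rho$.

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Put
\[
y\triangleq\Bigl\lfloor\Bigl(\frac{\log_QT-1}{4}\Bigr)^{1/3}\Bigr\rfloor,\qquad
\eta\triangleq\exp(-y/2),\qquad \varepsilon\triangleq Q^{-0.475y}.
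\]
Since $Q\ge4$ and $0.475\ln4>1/2$, we have $y^2\varepsilon=o(\eta)$ as
$T\to\infty$. Let $\rho$ run over the primes up to $y$, and let $\Pi$ be their
product. By the prime number theorem, $1/\Pi\le\eta$ for large $T$.

Let $t$ be the largest multiple of $1/\Pi$ with $Q^t\le(1-\eta)T$. Then
\begin{equation}\label{eq:t}
Q^t>Q^{-1/\Pi}(1-\eta)T=(1-O(\eta))T .
\end{equation}
In particular, $t\ge\log_QT-1\ge4y^3$ for large $T$. By the Chinese remainder
theorem there are integers $k_\rho$ with $2\rho\le k_\rho<3\rho$ and
\[
\sum_\rho\frac{k_\rho}{\rho}\equiv t\pmod1 .
\]
Put $\tau_\rho\triangleq k_\rho(y+1/\rho)$. For $y\ge3$ we have
$\sum_\rho\tau_\rho\le3y^2(y+1)\le4y^3$. Hence
$j\triangleq t-\sum_\rho\tau_\rho$ is a nonnegative integer.

Let $p_\rho$ be the least prime not below $Q^{y+1/\rho}$. By
Proposition~\ref{prop:primes}, $p_\rho=Q^{y+1/\rho}(1+O(\varepsilon))$, uniformly
in $\rho$. Apply Lemma~\ref{lem:change} with $p=p_\rho$, $r=\rho y+1$ and
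$k=k_\rho$. Since $k_\rho<3y$, it gives an $(m_\rho,T_\rho)$-locator with
\[
m_\rho\ge(1-\varepsilon)\,Q^{\tau_\rho},\qquad
T_\rho\le(1+O(y\varepsilon))\,Q^{\tau_\rho}.
\]
Multiply these locators, of which there are at most $y$, and the
$(Q^j,Q^j)$-locator \eqref{eq:linear}. By Proposition~\ref{prop:rules} we obtain
an $(m,T')$-locator with
\[
m\ge(1-y\varepsilon)\,Q^t,\qquad T'\le(1+O(y^2\varepsilon))\,Q^t .
\]
As $Q^t\le(1-\eta)T$ and $y^2\varepsilon=o(\eta)$, we have $T'\le T$ for large
$T$. By \eqref{eq:t}, $m\ge(1-O(\eta))T$. The claim follows because $y$ has order
$(\log T)^{1/3}$.
\end{proof}

\subsection{Asymptotic Tightness of the Quantum Hamming Bound}\label{sec:tight}
So far we have imposed no commutation condition on these locators. One more
multiplication supplies it and leaves the ratio $m/T$ unchanged.

\begin{lemma}\label{lem:admissible}
An $(m,T)$-locator yields an admissible $(Q^2m,Q^2T)$-locator.
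\end{lemma}
\begin{proof}
Multiply the given locator $\varphi$ by \eqref{eq:linear} with $j=2$. The
positions are the pairs $(i,v)$ with $1\le i\le m$ and $v\in\F_Q^2$, and the
resulting locator is
\begin{equation}\label{eq:lift}
x\longmapsto\Bigl(\varphi\bigl((\textstyle\sum_vx_{i,v})_i\bigr),\
\sum_{i,v}x_{i,v}\,v\Bigr).
\end{equation}
Let $S$ be the group of words $f_{i,v}=c_i+\Lambda(v)$, where $c_i\in E$ and
$\Lambda:\F_Q^2\to E$ is $\F_\ell$-linear.

Write $\ip{c}{c'}=\zeta^{B(c,c')}$, where $B$ is an $\F_\ell$-bilinear form on
$E$. For $f,f'\in S$ and fixed $i$, the function $v\mapsto B(f_{i,v},f'_{i,v})$ is
a polynomial of degree at most two in the $4a\ge4$ coordinates of $v$ over
$\F_\ell$. Each of its monomials omits a coordinate, so its sum over $v$ is zero.
Hence $S$ is self-orthogonal.

Now let $z\in S^\perp$. Varying the $c_i$ shows that $\sum_vz_{i,v}=0$ for every
$i$. Taking $\Lambda(v)=\lambda(v)c$ with $c\in E$ shows that
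$\sum_{i,v}\lambda(v)z_{i,v}=0$ for every $\F_\ell$-linear functional $\lambda$.
Expanding $v$ in an $\F_\ell$-basis then gives $\sum_{i,v}z_{i,v}v=0$. Thus adding
$z$ changes neither \eqref{eq:lift} nor the sum of all entries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be large and $\sqrt D\le T\le D$. Apply Proposition~\ref{prop:dense} with
$\lfloor T/Q^2\rfloor$ values, shorten the locator as desired, and only then apply
Lemma~\ref{lem:admissible}. This verifies the hypothesis of
Proposition~\ref{prop:assemble} with
\[
g=Q^2,\qquad\kappa=1-\exp\bigl(-c_1(\log D)^{1/3}\bigr)
\]
for some constant $c_1>0$. Fix $0<c<c_1$. Given $n$, put
\[
\theta\triangleq\exp\bigl(-c(\log n)^{1/3}\bigr),\qquad
D\triangleq\lceil(1+\theta)(Q-1)n\rceil .
\]
Then $1-\kappa=o(\theta)$ and $\sqrt D=o(\theta n)$, so \eqref{eq:range} holds for
large $n$. Propositions~\ref{prop:assemble} and~\ref{prop:code} give a pure code
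of dimension at least
\[
\frac{q^n}{D}\ge\frac{H_q(n)}{1+\theta}\ge(1-\theta)H_q(n).
\]
The upper bound is Proposition~\ref{prop:upper}.
\end{proof}

Let $K_q^{\rm st}(n)$ be the largest dimension of a stabilizer code of length $n$
and distance at least three.

\begin{corollary}\label{cor:prime}
Let $q$ be a power of the prime $\ell$.
\begin{enumerate}
\item For some $c'>0$, we have $K_q(n)>K_q^{\rm st}(n)$ for all but
$O(X\exp(-c'(\log X)^{1/3}))$ lengths $n\le X$.
\item $\limsup_{n\to\infty}K_q(n)/K_q^{\rm st}(n)\ge\ell$.
\end{enumerate}
\end{corollary}
\begin{proof}
A stabilizer code has dimension $q^n/\ell^s$ for some integer $s\ge0$.

1) Let $X$ be large, let $\sqrt X<n\le X$, and suppose that $K_q(n)=q^n/\ell^s$.
With $\theta=\exp(-c(\frac12\log X)^{1/3})$, inequality \eqref{eq:main} gives
\[
(1-\theta)\ell^s\le1+(Q-1)n\le\ell^s .
\]
Each $s$ accounts for at most $\theta\ell^s+1$ lengths, and $\ell^s=O(X)$. Summing
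over $s$ and adding the lengths up to $\sqrt X$ gives $O(\theta X+\sqrt X)$
exceptions.

2) Let $n$ be the least integer with $1+(Q-1)n>\ell^s$. For large $s$,
Proposition~\ref{prop:upper} gives $K_q^{\rm st}(n)\le q^n/\ell^{s+1}$, whereas
$K_q(n)=(1-o(1))q^n/\ell^s$ by Theorem~\ref{thm:main}.
\end{proof}

\section{Construction of Codes of Arbitrary Local Dimension}\label{sec:any}
The locator \eqref{eq:linear} divides by the error value, so it is unavailable
when $q$ is not a prime power. The following theorem shows that at most an
absolute constant factor is lost.

\begin{theorem}\label{thm:any}
For every integer $q\ge2$, as $n\to\infty$,
\[
\Bigl(\frac1{64}-o(1)\Bigr)H_q(n)\le K_q(n)\le H_q(n).
\]
The lower bound is achieved by pure codes.
\end{theorem}

In this section $R=\Z_q$ and $[v,u]=\zeta^{uv}$, where $\zeta$ is a primitive
$q$-th root of unity. Section~\ref{sec:carry} constructs locators over this
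alphabet, Section~\ref{sec:planes} makes them admissible, and
Section~\ref{sec:order} proves the theorem and compares it with stabilizer codes.

\subsection{Locators from Carry Bits}\label{sec:carry}
We use an integer checksum of the Varshamov--Tenengolts type \cite{VT}. Two extra
bits record whether an error wraps around modulo $q$.

\begin{lemma}\label{lem:carry}
A $(p,4p)$-locator exists for every prime $p\ge Q$.
\end{lemma}
\begin{proof}
Write $x_i=(u_i,v_i)$ with integers $0\le u_i,v_i<q$, for $0\le i<p$. Define
\[
\varphi(x)\triangleq\Bigl(
\Bigl\lfloor\frac1q\sum_iu_i\Bigr\rfloor\bmod2,\quad
\Bigl\lfloor\frac1q\sum_iv_i\Bigr\rfloor\bmod2,\quad
\sum_ii\,(u_i+qv_i)\bmod p\Bigr).
\]
Fix $x$ and $e\ne0$. Adding $e$ at position $i$ changes the integers $u_i,v_i$ by
some amounts $a_i,b_i$, both strictly between $-q$ and $q$. Suppose that
$\varphi(x+e^{(i)})=\varphi(x+e^{(j)})$.

Since $a_i\equiv a_j\pmod q$, we have $a_i-a_j\in\{0,\pm q\}$. A difference of
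$\pm q$ would change the first component of $\varphi$, so $a_i=a_j$. In the same
way $b_i=b_j$. The integer $\delta=a_i+qb_i$ is the difference of two distinct
integers in $[0,Q)$, so it is nonzero modulo $p$. The third component gives
$(i-j)\delta\equiv0\pmod p$, and therefore $i=j$.
\end{proof}

\subsection{Commuting Checks from Planes of a Cube}\label{sec:planes}
\begin{lemma}\label{lem:planes}
Let $p\ge Q$ be prime. An admissible $(m,64p^3)$-locator exists for every multiple
$m$ of $q^3$ with $0\le m\le(q\lfloor p/q\rfloor)^3$.
\end{lemma}
\begin{proof}
Multiplying three copies of the locator in Lemma~\ref{lem:carry} gives a
$(p^3,64p^3)$-locator on the positions $\{0,\dots,p-1\}^3$. It depends only on the
sums of the entries over the $3p$ planes obtained by fixing one coordinate.

Let $\Omega$ be a union of $m/q^3$ disjoint $q\times q\times q$ subcubes, and
restrict the locator to words supported on $\Omega$. Let $S\le E^\Omega$ be
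generated by the words that equal a constant $c\in E$ on $A\cap\Omega$, for some
plane $A$, and vanish elsewhere. The pairing of two such generators is
\[
\ip{c}{c'}^{\,|A\cap A'\cap\Omega|}.
\]
Each subcube contributes $0$, $q$ or $q^2$ to the exponent, and $\ip c{c'}$ is a
$q$-th root of unity. Hence $S$ is self-orthogonal. A word lies in $S^\perp$
exactly when all its plane sums vanish. Adding such a word changes neither the
locator nor the sum of all entries.
\end{proof}

\subsection{Order of the Optimal Dimension}\label{sec:order}
\begin{proof}[Proof of Theorem~\ref{thm:any}]
Fix $0<\kappa'<\kappa<1/64$. For large $T$, let $p$ be the largest prime with
$64p^3\le T$. Then $(q\lfloor p/q\rfloor)^3=(1-o(1))T/64$. By
Lemma~\ref{lem:planes}, the hypothesis of Proposition~\ref{prop:assemble} holds
with $g=q^3$ and this $\kappa$ for all large $D$.

Take $D=\lfloor(Q-1)n/\kappa'\rfloor$. Then \eqref{eq:range} holds for large $n$,
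and Proposition~\ref{prop:code} gives a pure code of dimension at least
$q^n/D\ge\kappa'H_q(n)$. Since $\kappa'<1/64$ was arbitrary, the lower bound
follows. The upper bound is Proposition~\ref{prop:upper}.
\end{proof}

\begin{corollary}\label{cor:composite}
If $q$ has $w$ distinct prime factors, then
$K_q(n)/K_q^{\rm st}(n)=\Omega(n^{w-1})$, whichever group $R$ is used to define
the stabilizer codes.
\end{corollary}
\begin{proof}
Write $q=q_1\cdots q_w$ as a product of coprime prime powers. The primary
decomposition of $R$ identifies $\C^q$ with $\bigotimes_i\C^{q_i}$, and the Weyl
operators factor accordingly. A self-orthogonal group is the direct product of its
Sylow subgroups. Hence a stabilizer code is a tensor product of codes in the
spaces $(\C^{q_i})^{\otimes n}$.

If the product has distance at least three, then so does each factor, as one sees
from the errors acting on that factor alone. By Proposition~\ref{prop:upper}, the
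$i$-th factor has dimension at most $\max\{1,H_{q_i}(n)\}$. Thus
$K_q^{\rm st}(n)=O(q^n/n^w)$, while $K_q(n)=\Theta(q^n/n)$ by
Theorem~\ref{thm:any}.
\end{proof}

Table~\ref{tab:compare} compares the constructions.

\begin{table}[ht]
\caption{Single-error-correcting quantum codes of large length}\label{tab:compare}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Construction & Local dimension $q$ & Lengths & Dimension divided by $H_q(n)$\\
\hline
Stabilizer codes & power of a prime $\ell$ & all large $n$ &
at most $1/\ell+o(1)$ infinitely often\\
\hline
\cite{GSSSZ} & prime power & special families & $1-o(1)$\\
\hline
Theorem~\ref{thm:main} & prime power & all large $n$ &
at least $1-\exp(-c(\log n)^{1/3})$\\
\hline
Stabilizer codes & $w$ distinct prime factors & all large $n$ & $O(n^{1-w})$\\
\hline
Theorem~\ref{thm:any} & any integer & all large $n$ & at least $1/64-o(1)$\\
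\hline
\end{tabular}
\end{table}

\section{Conclusions}
The quantum Hamming bound for one error is asymptotically exact through all
lengths when the local dimension is a prime power. In particular, the largest
single-error-correcting code on $n$ qubits has dimension $(1-o(1))2^n/(3n+1)$. In
every other local dimension the bound is asymptotically correct up to a factor of
at most $64$, whereas stabilizer codes fall short of it by a power of $n$.

The leading constant for these other local dimensions remains open. By
Proposition~\ref{prop:assemble}, it equals $1$ if admissible $(m,T)$-locators over
$\Z_q\times\Z_q$ exist for all multiples $m$ of a fixed integer up to
$(1-o(1))T$.

\end{document}
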